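\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Gx}{G_x^{[1]}}
\newcommand{\Gy}{G_y^{[1]}}
\newcommand{\Gxy}{G_{xy}^{[1]}}
\newcommand{\loc}[1]{#1^{\Gamma(x)}}
\newcommand{\C}[2]{\mathrm{C}_{#1}(#2)}
\newcommand{\Z}[1]{\mathrm{Z}(#1)}
\newcommand{\J}[1]{\mathbf{J}(#1)}
\newcommand{\Op}[1]{\mathrm{O}_p(#1)}
\newcommand{\ba}[1]{\overline{#1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title{On transvections and a theorem of Giudici and Morgan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giudici and Morgan studied arc-transitive graphs whose local action is semiprimitive and has a regular normal nilpotent subgroup. They bounded the order of a vertex stabiliser when the valency is coprime to six, and gave a structure theorem for the other valencies. We give a short, self-contained proof of both results. The theorems on characteristic subgroups and failure of factorisation used in the original proof are replaced by linear algebra over a field of prime order.
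\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite, and graphs are finite, simple and connected. Let $G$ be a group of automorphisms of a graph $\Gamma$. The \emph{local action} at a vertex $x$ is the permutation group $\loc{G_x}$ that the stabiliser $G_x$ induces on the set $\Gamma(x)$ of neighbours of $x$. The kernel of this action is denoted by $\Gx$, and for an edge $\{x,y\}$ we put $G_{xy}=G_x\cap G_y$ and $\Gxy=\Gx\cap\Gy$. A transitive permutation group is \emph{semiprimitive} if its intransitive normal subgroups are all semiregular.

Weiss \cite{weisscon} conjectured that, for arc-transitive $G$ with primitive local action, $|G_x|$ is bounded in terms of the valency. Poto\v{c}nik, Spiga and Verret \cite{PSV} conjectured the same for semiprimitive local actions. Building on the work of Weiss on affine local actions \cite{weiss}, Giudici and Morgan \cite{GM} established the following case.

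\begin{thm}\label{thm1}
Let $G$ be an arc-transitive group of automorphisms of a graph $\Gamma$ whose valency $d$ is coprime to six. If the local action is semiprimitive and has a regular normal nilpotent subgroup, then $\Gxy=1$ and $|G_x|\le d!\,(d-1)!$ for every edge $\{x,y\}$.
\end{thm}

Their second theorem places no restriction on the valency. For a $p$-group $S$, let $\Omega\Z{S}$ be the largest elementary abelian subgroup of $\Z{S}$, and let $\J{S}$ be the subgroup generated by the elementary abelian subgroups of $S$ of largest order. For any group $L$, let $\J{L}=\langle \J{S}\mid S\in\mathrm{Syl}_p(L)\rangle$.

\begin{thm}\label{thm2}
Let $G$ be an arc-transitive group of automorphisms of a graph $\Gamma$, whose local action is semiprimitive and has a regular normal nilpotent subgroup. Let $\{x,y\}$ be an edge and suppose that the prime $p$ divides $|\Gxy|$. Then $G_x$ has a normal subgroup $L$ for which
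\[
V=\langle \Omega\Z{S}\mid S\in\mathrm{Syl}_p(L)\rangle
\quad\text{and}\quad
H=\J{L}\C{L}{V}/\C{L}{V}
\]
have the following properties.
\begin{itemize}
\item[(a)] $\Gxy$ is a $p$-group, and $p$ is $2$ or $3$.
\item[(b)] There are decompositions $H=E_1\times\dots\times E_r$, with $r\ge1$, and
\[
V=\C{V}{H}\times[V,E_1]\times\dots\times[V,E_r].
\]
Each $E_i$ is faithful on $[V,E_i]$ and centralises the other factors of $V$.
\item[(c)] For every $i$ we have $E_i\cong\SL_2(p)$ and $|[V,E_i]|=p^2$.
\item[(d)] If $A$ is an elementary abelian $p$-subgroup of $H$ with $|A||\C{V}{A}|\ge|V|$, then $|A||\C{V}{A}|=|V|$ and $A=(A\cap E_1)\times\dots\times(A\cap E_r)$.
\end{itemize}
\end{thm}

In \cite{GM}, part (d) is stated for the members of the set $\mathcal A_V(H)$ of \cite[\S9.2]{KS}, all of which satisfy the hypothesis of (d). The theorem has the following consequence for the local action, also from \cite{GM}.

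\begin{cor}\label{cor}
In the situation of Theorem~\ref{thm2}, let $N$ be the regular normal nilpotent subgroup of $K=\loc{G_x}$. There are normal subgroups $F<N<J$ of $K$ such that $J/F$ is a direct power of $\mathrm{Sym}(3)$ if $p=2$, and of $\mathrm{Alt}(4)$ if $p=3$.
\end{cor}

Our purpose is to prove these three statements by elementary means. The proofs in \cite{GM} start from a structure theory for the local action and from Spiga's version of the Thompson--Wielandt Theorem \cite{spigaTW}. Theorem~\ref{thm1} is then derived from a ZJ-type theorem for $p$-stable groups \cite[9.4.4]{KS} and Stellmacher's theorem on $\mathrm{Sym}(4)$-free groups \cite{stell}. Theorem~\ref{thm2}, which gives a second route to Theorem~\ref{thm1}, is derived from Glauberman's theorem on failure of factorisation (\cite{glaub}, \cite[9.3.8]{KS}). Later Spiga \cite{spigaCGT} bounded $|G_x|$ for all primitive affine local actions, whatever the valency, by means of the Local $C(G,T)$ Theorem.

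None of these results is used here. Apart from Sylow's Theorem, Schur's Lemma and facts of a similar level, we need only that $\SL_2(p)$ is generated by its upper and lower unitriangular matrices and is perfect for $p\ge5$. The proof rests on two observations, made in Section~\ref{sec:lin}. First, a dual basis argument shows in one step that a group $A$ as in (d) is generated by transvections. Second, two conjugates of such a transvection generate $\SL_2(p)$ acting on a plane, and there is no room for a larger group because every hyperplane meets that plane. The action of $L$ on $V$ is set up in Section~\ref{sec:graphs} directly from the definition of semiprimitivity.

Several ingredients are borrowed, although we prove them all. The choice of $L$ and $V$, and most of the statements in Lemmas~\ref{lem:L} and~\ref{lem:V}, come from \cite{GM}, which follows \cite{weiss}. Our proof that $\Gxy$ is a $p$-group is a shortened form of the argument of van Bon \cite{vanbon} and Spiga \cite{spigaTW}. The count in Lemma~\ref{lem:H} goes back to Thompson \cite{thompson}. The results of Section~\ref{sec:lin} amount to the case of Glauberman's theorem that we need. Their proofs share with the textbook treatments (\cite[\S9.3]{KS}, \cite[\S32]{asch}) the reduction to transvections through generation by centralisers and Thompson's $P\times Q$ argument, and the calculation with a pair of transvections is classical.

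A well-known example shows that both primes in (a) occur, and that neither can be dropped from the hypothesis of Theorem~\ref{thm1}.

\begin{eg}
Let $\Gamma$ be the incidence graph of the projective plane of order $p\in\{2,3\}$, and let $G$ be generated by $\mathrm{PGL}_3(p)$ and a polarity. The local action is $\mathrm{Sym}(p+1)$ and $\Gxy$ is a group of elations of order $p$. Here $|G_x|$ is $24$ or $432$, whereas $d!\,(d-1)!$ is $12$ or $144$, respectively.
\end{eg}

\section{Some results on transvections}\label{sec:lin}

In this section $p$ is a prime, $V$ is a finite-dimensional vector space over $\mathbb F_p$, and $R$ is a soluble $p'$-subgroup of $\GL(V)$. Lines and planes are subspaces of dimension one and two. A \emph{transvection} is an element $t\in\GL(V)$ of order $p$ such that $\C{V}{t}$ is a hyperplane. Since $t-1$ is then nilpotent of rank one, $[V,t]$ is a line contained in $\C{V}{t}$.

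\begin{lem}\label{lem:dual}
Let $A$ be an elementary abelian $p$-subgroup of $\GL(V)$ that normalises $R$, with $\C{A}{R}=1$. If $|A||\C{V}{A}|\ge|V|$, then equality holds and $A$ is generated by transvections.
\end{lem}

\begin{proof}
Let $|A|=p^n$, where we may assume $n\ge1$. Refine the derived series of $R$ to an $A$-invariant series whose factors are elementary abelian and irreducible under $A$. By Schur's Lemma, $A$ induces a cyclic group on each factor $X/Y$, so some subgroup $B$ of index $p$ in $A$ centralises $X/Y$. Each coset of $Y$ in $X$ has size prime to $p$, and so contains a fixed point of $B$. Hence $R$ is generated by the groups $\C{R}{B}$ with $|A:B|=p$.

Let $1\ne a\in A$. As $a$ does not centralise $R$, there are $B$ of index $p$ in $A$ and $c\in\C{R}{B}$ with $u=[c,a]\ne1$. Now $u$ is a $p'$-element commuting with $B$, so $[V,u]$ is a nonzero $B$-invariant subspace meeting $\C{V}{u}$ trivially. The $p$-group $B$ fixes a nonzero vector of $[V,u]$, and thus $u$ acts nontrivially on $\C{V}{B}$. Both $c$ and $a$ preserve $\C{V}{B}$, so $a$ must move some $v\in\C{V}{B}$. Then $\C{A}{v}=B$ and $a\notin B$.

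This shows that the vector stabilisers of index $p$ in $A$ intersect trivially. They are hyperplanes of the $n$-dimensional space $A$, so some $n$ of them, say $\C{A}{v_1},\dots,\C{A}{v_n}$, already intersect trivially. Take a dual basis $a_1,\dots,a_n$ of $A$, so that
\[
a_i \text{ fixes } v_j \quad\text{if and only if}\quad i\ne j.
\]
If $\sum_j\lambda_jv_j\in\C{V}{A}$, then applying $a_i-1$ gives $\lambda_i=0$. So $v_1,\dots,v_n$ are linearly independent modulo $\C{V}{A}$. By hypothesis $V/\C{V}{A}$ has dimension at most $n$. Its dimension is therefore exactly $n$, and $a_i$ centralises the hyperplane spanned by $\C{V}{A}$ and the $v_j$ with $j\ne i$.
\end{proof}

\begin{lem}\label{lem:plane}
Let $t$ be a transvection that normalises but does not centralise $R$, and let $E=\langle t^R\rangle$. Then $W=[V,E]$ is a plane, $V=W\oplus\C{V}{E}$, and $E$ acts faithfully on $W$ as $\SL(W)$. Moreover $p\le3$, and $E\cap R$ is transitive on the lines of $W$.
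\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:axis}
\text{if } s,u\in t^R \text{ and } [V,s]\le\C{V}{u}, \text{ then } s=u.
\end{equation}
Indeed, $s$ and $u$ then act trivially on each factor of the series
\[
0\le[V,s]\le[V,s]+[V,u]\le V,
\]
so they generate a $p$-group. Both lie in the coset $tR$, so $s^{-1}u$ is a $p$-element of $R$ and hence trivial.

Choose $s\in t^R$ with $s\ne t$, and put
\[
E_0=\langle s,t\rangle,\qquad W_0=[V,s]+[V,t],\qquad C=\C{V}{s}\cap\C{V}{t}.
\]
By \eqref{eq:axis}, $W_0$ is a plane meeting $\C{V}{s}$ and $\C{V}{t}$ in the distinct lines $[V,s]$ and $[V,t]$. Hence $V=W_0\oplus C$. In a basis of $W_0$ taken from these lines, $s$ and $t$ are nontrivial unitriangular matrices, one upper and one lower. As the field has prime order, $E_0$ acts on $W_0$ as $\SL(W_0)$, and this action is faithful.

Since $E_0=\langle t\rangle(E_0\cap R)$, the group $E_0\cong\SL_2(p)$ has a quotient of order $p$, and so $p\le3$. Also $t$ fixes a line of $W_0$, so $E_0\cap R$ is transitive on these lines. Thus every line of $W_0$ has the form $[V,t']$ with $t'\in t^R\cap E_0$.

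Finally let $u\in t^R$. The hyperplane $\C{V}{u}$ contains some line $[V,t']$ of the plane $W_0$, and \eqref{eq:axis} gives $u=t'\in E_0$. Therefore $E=E_0$ and $W=W_0$.
\end{proof}

The next result is needed for Theorem~\ref{thm2}, but not for Theorem~\ref{thm1}.

\begin{prop}\label{prop:product}
Let $H$ be generated by an $R$-invariant set $\mathcal T$ of transvections, each of which normalises but does not centralise $R$. Let $E_1,\dots,E_r$ be the distinct groups $\langle t^R\rangle$ with $t\in\mathcal T$. Then
\[
H=E_1\times\dots\times E_r,\qquad V=\C{V}{H}\oplus[V,E_1]\oplus\dots\oplus[V,E_r],
\]
and $E_i$ centralises $[V,E_j]$ whenever $i\ne j$.
\end{prop}

\begin{proof}
The subspaces $W_i=[V,E_i]$ and $C_i=\C{V}{E_i}$ are $R$-invariant. By Lemma~\ref{lem:plane}, $V=W_i\oplus C_i$ and $E_i\cap R$ is irreducible on $W_i$, so $\C{V}{E_i\cap R}=C_i$. Consequently any $R$-invariant subspace $U$ with $U\cap W_i=0$ lies in $C_i$, because $[U,E_i\cap R]\le U\cap W_i$.

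If $W_i=W_j$, then taking $U=C_j$ gives $C_i=C_j$, and so $E_i=E_j$ by Lemma~\ref{lem:plane}. For $i\ne j$, irreducibility therefore gives $W_i\cap W_j=0$, and taking $U=W_j$ gives $W_j\le C_i$. It follows that
\[
V=W_1\oplus C_1=W_1\oplus W_2\oplus(C_1\cap C_2)=\dots=W_1\oplus\dots\oplus W_r\oplus\C{V}{H}.
\]
Each $E_i$ acts nontrivially only on the summand $W_i$, so these groups generate their direct product.
\end{proof}

\section{Vertex stabilisers of locally semiprimitive graphs}\label{sec:graphs}

Let $G$ be an arc-transitive group of automorphisms of a graph $\Gamma$ of valency $d$, and let $\{x,y\}$ be an edge. We suppose that $K=\loc{G_x}$ is semiprimitive with a regular normal nilpotent subgroup $N$, and that
\[
D:=\Gxy\ne1.
\]
For $X\le G_x$ we write $\loc{X}$ for the image of $X$ in $K$, and call $X$ \emph{transitive} if this image is transitive. Fix $g\in G$ interchanging $x$ and $y$, and call $X$ \emph{symmetric} if $X^g=X$. The group $D$ is symmetric, as is every characteristic subgroup of a symmetric group. Note that $\Gx$ and $\Gy$ are normal subgroups of $G_{xy}$. We begin with a standard observation.

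\begin{lem}\label{lem:basic}
Let $T$ be a nontrivial symmetric subgroup of $G_x$.
\begin{itemize}
\item[(i)] No transitive subgroup of $G_x$ normalises $T$. In particular, $T$ is not normal in $G_x$.
\item[(ii)] If a normal subgroup $M$ of $G_x$ normalises $T$, then $M\cap G_y\le\Gx$.
\end{itemize}
\end{lem}

\begin{proof}
If (i) fails, then the orbit of $x$ under $\mathrm N_G(T)$ contains $y=x^g$ and so all of $\Gamma(x)$. By connectivity, $\mathrm N_G(T)$ is vertex-transitive. Since $T$ fixes $x$, it then fixes every vertex, a contradiction. In (ii), the normal subgroup $\loc{M}$ of $K$ is intransitive by (i), and hence semiregular.
\end{proof}

\begin{lem}\label{lem:prime}
There is a prime $p$ with $\Op{\Gx}\ne1$.
\end{lem}

\begin{proof}
Suppose not. Then the socles $T_x$ of $\Gx$ and $T_y=T_x^g$ of $\Gy$ are nontrivial direct products of nonabelian simple groups. Let $U$ be the product of those simple factors of $T_y$ that do not lie in $\Gx$. The groups $U$ and $\Gx$ normalise each other and intersect trivially, so $U$ lies in $M=\C{G_x}{\Gx}$. As $M$ centralises $D$, Lemma~\ref{lem:basic}(ii) gives $U\le\Gx$, and so $U=1$. Thus $T_y$ is a normal subgroup of $\Gx$. Being a direct product of nonabelian simple groups, it lies in the socle $T_x$. Hence $T_x=T_y$ is symmetric and normal in $G_x$, contrary to Lemma~\ref{lem:basic}(i).
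\end{proof}

Fix such a prime $p$ and put
\[
Q=\Op{\Gx},\qquad S=Q\,\Op{\Gy},\qquad L=\langle S^{G_x}\rangle,\qquad P=\loc{\J{S}}.
\]
Then $S$ is a nontrivial symmetric normal $p$-subgroup of $G_{xy}$. In particular, $S\cap\Gx$ is a normal $p$-subgroup of $\Gx$, and so equals $Q$. Thus $S$, and with it each of its $G_x$-conjugates, centralises $\Gx/Q$. We record that
\begin{equation}\label{eq:central}
S\cap\Gx=Q\qquad\text{and}\qquad[L,\Gx]\le Q.
\end{equation}

\begin{lem}\label{lem:L}
With this notation:
\begin{itemize}
\item[(i)] $P\ne1$, $[N,P]=N$ and $\loc{L}=N\loc{S}$;
\item[(ii)] if $R$ is the preimage of $N$ in $L$, then $L=RS$ and $R/Q$ is a soluble $p'$-group, so that $S\in\mathrm{Syl}_p(L)$;
\item[(iii)] $D\le Q$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $P=1$, then $\J{S}\le Q$ by \eqref{eq:central}. Then $\J{S}=\J{Q}$ is symmetric and normal in $G_x$, contrary to Lemma~\ref{lem:basic}(i). So $P$ is a nontrivial normal subgroup of the point stabiliser $K_y$. Its normal closure in $K=K_yN$ is $P[N,P]$, which is not semiregular and is therefore transitive. As $P$ fixes $y$, the subgroup $[N,P]$ of the regular group $N$ is transitive, and so equals $N$. Hence $N\le\loc{L}$. Since $N\loc{S}$ is normal in $K$, it follows that $\loc{L}=N\loc{S}$.

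(ii) By (i) we have $L=RS$. Since $N$ is nilpotent, (i) also gives $[\Op{N},P]=\Op{N}$. This equation holds in the $p$-group $\Op{N}P$, and so forces $\Op{N}=1$. Thus $R/(L\cap\Gx)\cong N$ is a nilpotent $p'$-group. By \eqref{eq:central}, $(L\cap\Gx)/Q$ is an abelian normal subgroup of $\Gx/Q$. It too is a $p'$-group, because $\Op{\Gx/Q}=1$.

(iii) Since $D$ is normal in $\Gx$, all $p'$-elements of $DQ$ lie in $D$. The subgroup $T$ that they generate is characteristic in both $D$ and $DQ$, and \eqref{eq:central} shows that $L$ normalises $DQ$. So $T$ is symmetric and is normalised by the transitive group $L$, whence $T=1$. Thus $D$ is a normal $p$-subgroup of $\Gx$.
\end{proof}

By (iii), $p$ is the only prime dividing $|D|$. Define $V$ and $H$ from $L$ as in Theorem~\ref{thm2}. Then $V$ is normal in $G_x$, and by (ii) it is generated by the $L$-conjugates of $\Omega\Z{S}$. Bars will denote images in $\ba L=L/\C{L}{V}$, so that $H=\ba{\J{L}}$.

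\begin{lem}\label{lem:V}
We have $V\le\Omega\Z{Q}$ and $\C{S}{V}=Q$. No nontrivial $p$-element of $\ba L$ centralises $\ba R$.
\end{lem}

\begin{proof}
Since $D\le Q$, we may apply Lemma~\ref{lem:basic}(ii) with $T=D$ and $M=\C{G_x}{Q}$. This gives $\Z{S}\le S\cap\Gx=Q$. So $\Omega\Z{S}$, and hence $V$, lies in $\Omega\Z{Q}$. A second application, with $T=\Omega\Z{S}$ and $M=\C{G_x}{V}$, gives $\C{S}{V}=Q$.

The group $\C{\ba S}{\ba R}$ is normal in $\ba L=\ba R\,\ba S$ and centralises $\Omega\Z{S}$. It therefore centralises $V$, and so is trivial. The last assertion now follows from Sylow's Theorem.
\end{proof}

We may thus regard $V$ as a vector space over $\mathbb F_p$, and $\ba L$ as a subgroup of $\GL(V)$ with soluble normal $p'$-subgroup $\ba R$. The results of Section~\ref{sec:lin} will be applied with $\ba R$ in place of $R$. Their hypotheses on centralisers hold by Lemma~\ref{lem:V}.

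\begin{lem}\label{lem:H}
The group $H$ is nontrivial and is generated by transvections.
\end{lem}

\begin{proof}
Since $P\ne1$, the group $\J{S}$ is not contained in $Q=\C{S}{V}$, and so $H\ne1$. Let $A$ be an elementary abelian subgroup of $S$ of largest order. The subgroup $\C{A}{V}V$ of $S$ is also elementary abelian, and $\C{A}{V}\cap V\le\C{V}{A}$. Hence
\[
|A|\ge|\C{A}{V}V|\ge\frac{|\C{A}{V}|\,|V|}{|\C{V}{A}|},
\]
that is, $|\ba A||\C{V}{\ba A}|\ge|V|$. By Lemma~\ref{lem:dual}, $\ba A$ is generated by transvections. The groups $\ba A$ and their conjugates in $\ba L$ generate $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $\Gxy\ne1$, so that the results of this section apply. By Lemmas~\ref{lem:H} and~\ref{lem:plane}, $p\le3$ and $\ba L$ has a subgroup $E\cong\SL_2(p)$. The image of $L\cap\Gx$ in $\ba L$ is central, by \eqref{eq:central}. So $E/\Z{E}$, which has order $6$ or $12$, is a section of $\loc{L}=N\loc{S}$. The order of the latter group is $d$ times a power of $p$. Hence $2$ or $3$ divides $d$, a contradiction.

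Thus $\Gxy=1$, and $\Gx$ acts faithfully on $\Gamma(y)\setminus\{x\}$. Therefore $|G_x|=|\loc{G_x}||\Gx|\le d!\,(d-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The group $\Gxy$ is a $p$-group by Lemma~\ref{lem:L}(iii). As $H$ is normal in $\ba L$, the set of transvections in $H$ is $\ba R$-invariant. By Lemma~\ref{lem:H}, this set is nonempty and generates $H$. Lemma~\ref{lem:plane} and Proposition~\ref{prop:product} now give (a), (b) and (c).

Let $A$ be as in (d). By Lemma~\ref{lem:dual}, $|A||\C{V}{A}|=|V|$ and $A$ is generated by transvections. If $t=e_1\cdots e_r$ with $e_i\in E_i$, then $[V,t]=[V,e_1]\oplus\dots\oplus[V,e_r]$ by (b). So every transvection in $H$ lies in a single $E_i$, and (d) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $J_0$ and $F_0$ be the preimages in $L$ of $H$ and $\Z{H}$. They are normal in $G_x$, so their images $J$ and $F$ in $K$ are normal in $K$. By \eqref{eq:central} we have $J_0\cap\Gx\le F_0$, and so
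\[
J/F\cong J_0/F_0\cong H/\Z{H}\cong\mathrm{PSL}_2(p)^r.
\]
This is $\mathrm{Sym}(3)^r$ if $p=2$ and $\mathrm{Alt}(4)^r$ if $p=3$.

Since $J$ is normal in $K$ and contains $P$, Lemma~\ref{lem:L}(i) gives $N=[N,P]<NP\le J$. Since $\Z{H}$ is a $p'$-group, the Sylow $p$-subgroup $S\cap F_0$ of $F_0$ lies in $\C{S}{V}=Q$. Thus $F$ is a $p'$-subgroup of $N\loc{S}$, and so $F\le N$. Finally $F\ne N$, because $J/N$ is a $p$-group and $J/F$ is not.
\end{proof}

\end{document}
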